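\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\plat}{plat}
\DeclareMathOperator{\lap}{laplat}
\DeclareMathOperator{\desp}{desp}
\DeclareMathOperator{\expk}{expk}
\DeclareMathOperator{\ubdes}{ubdes}
\DeclareMathOperator{\bddes}{bddes}
\DeclareMathOperator{\wexc}{wexc}
\DeclareMathOperator{\aexc}{aexc}
\DeclareMathOperator{\single}{single}
\DeclareMathOperator{\cpk}{cpk}
\DeclareMathOperator{\cda}{cda}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\LSD}{\mathrm{LSD}}
\newcommand{\JSP}{\mathrm{JSP}}
\newcommand{\JSPD}{\mathrm{JSPD}}
\newcommand{\mq}{\mathcal{Q}}
\newcommand{\ms}{\mathfrak{S}}

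\title[Partial $\gamma$-positivity from local symmetry]
{Partial $\gamma$-positivity of descent-type polynomials from local symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma, Ma and Yeh found partial $\gamma$-positive expansions for Stirling,
Legendre-Stirling and Jacobi-Stirling permutations and for derangements of type $B$.
They gave recurrences for the coefficients and, for three of the four families,
combinatorial interpretations. We deduce all of this from one observation: when every
letter has its own pair of variables, the $\gamma$-coefficients are sums of ordinary
coefficients. Positivity and interpretation are then read off together from the
insertion of the largest letter, without group actions or trees. The same argument
interprets the Legendre-Stirling coefficients.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial $\sum_k\gamma_kx^k(1+x)^{d-2k}$ with all $\gamma_k\ge0$ is called
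{\it $\gamma$-positive}. This property implies symmetry and unimodality;
see~\cite{Ath} for a survey.

Let $\ms_n$ be the set of permutations of $[n]=\{1,\ldots,n\}$. We border every word
$w_1\cdots w_m$ by $w_0=w_{m+1}=0$, where $0$ is less than every letter. The $m+1$
adjacent pairs $(w_r,w_{r+1})$ are the {\it gaps} of the word. A gap is an
{\it ascent}, a {\it descent} or a {\it plateau} according as $w_r<w_{r+1}$,
$w_r>w_{r+1}$ or $w_r=w_{r+1}$, and $\asc,\des,\plat$ count the gaps of each kind.
The larger entry of an ascent or a descent is its {\it top}. An entry $w_r$ is a
{\it peak} if $w_{r-1}<w_r>w_{r+1}$ and a {\it double descent} if
$w_{r-1}>w_r>w_{r+1}$. The first $\gamma$-positive expansion is that of the Eulerian
polynomials, due to Foata and Sch\"utzenberger~\cite{FS70}
(Proposition~\ref{prop:euler} below). Foata and Strehl~\cite{FS74} explained it by a
group action; see also~\cite{Bra}.

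\begin{definition}
A homogeneous polynomial $f(x,y,z)$ of degree $d$ that is symmetric in $x$ and $y$
has a unique expansion
\[
f(x,y,z)=\sum_{i,j\ge0,\ i+2j\le d}c(i,j)\,z^i(xy)^j(x+y)^{d-i-2j}.
\]
The $c(i,j)$ are its {\it partial $\gamma$-coefficients}; we set $c(i,j)=0$ for all
other integers $i,j$. If none is negative, $f$ is {\it partial $\gamma$-positive}.
\end{definition}

The four main results of Ma, Ma and Yeh~\cite{MMY} establish this property for four
families of permutations. Positivity is proved there by changing variables in a
context-free grammar. The coefficients are interpreted in a second stage, by
case-by-case bijections and variants of the Foata-Strehl action
(see also~\cite{MMY2}). Later work extended the results on Stirling and
Jacobi-Stirling permutations to arbitrary multisets. Lin, Ma and Zhang~\cite{LMZ}
combined a grammar with a group action on words, and gave another proof of positivity
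through stable polynomials. Yan, Huang and Yang~\cite{YHY} used labeled ordered trees.
The most economical treatment that we know is that of Chen, Fu and Yan~\cite{CFY}.
They map words to Gessel trees, sum over the orbits of an action on the trees, and
translate the answer back to words; a recursion comes separately from inserting the
largest letter.

The purpose of this paper is to show that the insertion step suffices, provided that
the labels keep their subscripts. We use variables $z$ and $x_k,y_k$, with one pair
for each letter $k$, and write $\mathbf x^X=\prod_{k\in X}x_k$ and
$\mathbf y^Y=\prod_{k\in Y}y_k$. To {\it specialize} is to set all $x_k=x$ and all
$y_k=y$. A polynomial is {\it locally symmetric} if, for each $k$, it is unchanged by
exchanging $x_k$ and $y_k$.

\begin{lemma}\label{lem:key}
Give each object of a finite set a weight of the form $z^i\mathbf x^X\mathbf y^Y$,
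all weights having the same degree. If the total weight $F$ is locally symmetric, then
its specialization is partial $\gamma$-positive, and $c(i,j)$ is the number of objects
of weight $z^i\mathbf x^X\mathbf y^Y$ with $Y\subseteq X$ and $|Y|=j$.
\end{lemma}

\begin{proof}
Let $N(i,X,Y)$ be the number of objects of weight $z^i\mathbf x^X\mathbf y^Y$.
Exchanging $x_k$ and $y_k$ for $k\in Y\setminus X$ shows that
$N(i,X,Y)=N(i,X\cup Y,X\cap Y)$. Collecting the terms with $X\cup Y=A$ and
$X\cap Y=B$ gives
\[
F=\sum_{i}\sum_{B\subseteq A}N(i,A,B)\,z^i\prod_{k\in B}x_ky_k
\prod_{k\in A\setminus B}(x_k+y_k).
\]
Now specialize.
\end{proof}

Let $\Delta$ denote the sum of the partial derivatives with respect to all variables.
It commutes with every exchange of variables, so it preserves local symmetry. By the
chain rule it also commutes with specialization, after which it is
$\partial_x+\partial_y+\partial_z$. We shall label gaps by variables, and take the
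product of the labels as the weight of a word. By the product rule, $\Delta$ then sums
over the ways to choose a gap and erase its label. The classical case shows the whole
method.

\begin{proposition}[\cite{FS70}]\label{prop:euler}
For $n\ge1$, we have
\[
\sum_{\pi\in\ms_n}x^{\asc(\pi)}y^{\des(\pi)}=\sum_ja(n,j)(xy)^j(x+y)^{n+1-2j},
\]
where $a(n,j)$ counts the permutations in $\ms_n$ with $j$ peaks and no double descent.
\end{proposition}

\begin{proof}
Label an ascent with top $k$ by $x_k$, a descent with top $k$ by $y_k$, and the one gap
of the empty word by $z$. Inserting $n$ into a gap replaces its label by $x_ny_n$. So
the total weight satisfies $F_n=x_ny_n\Delta F_{n-1}$ with $F_0=z$, and it is locally
symmetric. The peaks form $X\cap Y$ and the double descents form $Y\setminus X$. Apply
Lemma~\ref{lem:key}.
\end{proof}

All recurrences for the coefficients will come from the next lemma.

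\begin{lemma}\label{lem:rec}
If $f(x,y,z)$ has degree $d$ and partial $\gamma$-coefficients $c(i,j)$, then those of
$\Delta f$ are
\[
(i+1)c(i+1,j)+(j+1)c(i,j+1)+2(d-i-2j)c(i,j),
\]
those of $zf$ are $c(i-1,j)$, and those of $xyf$ are $c(i,j-1)$.
\end{lemma}

\begin{proof}
Put $u=xy$ and $v=x+y$. Then $\Delta z=1$, $\Delta u=v$ and $\Delta v=2$, so
\[
\Delta(z^iu^jv^l)=iz^{i-1}u^jv^l+jz^iu^{j-1}v^{l+1}+2lz^iu^jv^{l-1}.
\]
The other two assertions are immediate.
\end{proof}

Several ingredients are not new. Insertion as an application of $\Delta$ goes back to
Dumont~\cite{Dum80,Dum96}. Labels indexed by tops were used to prove stability by
Haglund and Visontai~\cite{HV} and, for Legendre-Stirling permutations, by Chen, Hao
and Yang~\cite{CHY}. Related symmetries of set-valued statistics appear in~\cite{MQYY}.
Lemma~\ref{lem:rec} is the change of variables of~\cite{MMY}. That step is already
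short, and would do for nonnegativity alone; we claim no saving in it. The saving comes
from Lemma~\ref{lem:key}, which gives the nonnegativity and the meaning of the
coefficients at once, and so removes the second stage. It is the polynomial counterpart
of the Foata-Strehl orbit sum, but it needs no action to be constructed. We have not
seen it used in this way.

Sections~\ref{sec:S} to~\ref{sec:B} treat the four families in the order
of~\cite{MMY}. The proofs use no outside results.

\section{Stirling permutations}\label{sec:S}

\subsection{Basic definitions and notation}

Let $M$ be a multiset of totally ordered letters in which each letter is {\it single}
(occurs once) or {\it double} (occurs twice). Let $\mq_M$ be the set of permutations of
$M$ in which only letters greater than $k$ stand between two copies of $k$, and put
\[
C_M(x,y,z)=\sum_{\sigma\in\mq_M}x^{\asc(\sigma)}y^{\des(\sigma)}z^{\plat(\sigma)}.
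\]
This polynomial has degree $|M|+1$, and $C_\emptyset=z$. For $M=\{1,1,\ldots,n,n\}$ we
write $\mq_n$ and $C_n$. The members of $\mq_n$ are the {\it Stirling permutations} of
Gessel and Stanley~\cite{GS}.

An entry $\sigma_r$ is a {\it left ascent-plateau} if
$\sigma_{r-1}<\sigma_r=\sigma_{r+1}$, and a {\it descent-plateau} if
$\sigma_{r-1}>\sigma_r=\sigma_{r+1}$. These are counted by $\lap$ and $\desp$. Let
$\expk$ count the peaks and left ascent-plateaus together, let $\ubdes$ count the
descents whose top is a double letter, and let $\bddes$ count the single letters that
are double descents. The names are those of~\cite{MMY}, where the single letters are
barred.

\subsection{Main results}

\begin{lemma}\label{lem:M}
Let the largest letter $n$ of $M$ occur $m$ times, and let $M'$ consist of the other
letters. Then $C_M=xyz^{m-1}\Delta C_{M'}$, and $C_M$ is partial $\gamma$-positive with
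\[
c(i,j)=\#\{\sigma\in\mq_M:\ \ubdes(\sigma)=i,\ \expk(\sigma)=j,\
\bddes(\sigma)=\desp(\sigma)=0\}.
\]
\end{lemma}

\begin{proof}
By the definition of $\mq_M$, only the first copy of a letter can be the top of an
ascent, and only the last copy the top of a descent. So each of the following gaps
occurs at most once. We label them in two ways, and give the gap of the empty word the
label $z$.
\begin{center}
\begin{tabular}{l|ccc}
 & ascent with top $k$ & plateau $kk$ & descent with top $k$\\ \hline
$k$ single, both labelings & $x_k$ & & $y_k$\\
$k$ double, first labeling & $x_k$ & $z$ & $y_k$\\
$k$ double, second labeling & $x_k$ & $y_k$ & $z$
\end{tabular}
\end{center}
Each member of $\mq_M$ arises exactly once by inserting the block of $m$ copies of $n$
into a gap of a member of $\mq_{M'}$. In either labeling this replaces the label of
that gap by $x_ny_nz^{m-1}$ and changes no other label. Hence the two labelings have
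the same total weight, given by
\[
F_M=x_ny_nz^{m-1}\Delta F_{M'},\qquad F_\emptyset=z,
\]
and it is locally symmetric. By the first labeling, $F_M$ specializes to $C_M$.

Apply Lemma~\ref{lem:key} to the second labeling. Here $z$ marks $\ubdes$, while $x_k$
and $y_k$ can only label the gaps just before and just after the first copy of $k$.
Both occur exactly when that copy is a peak or a left ascent-plateau. The label $y_k$
occurs without $x_k$ exactly when that copy is a single letter that is a double
descent, or is a descent-plateau.
\end{proof}

That the order of the labels within a block does not matter was also used
in~\cite{LMZ}. We now obtain the first main result of~\cite{MMY}, together with its
interpretation.

\begin{theorem}\label{thm:S}
For $n\ge1$, we have
\[
C_n(x,y,z)=\sum_{i=1}^nx^i\sum_{j\ge1}\gamma_{n,i,j}(yz)^j(y+z)^{2n+1-i-2j},
\]
where
$\gamma_{n,i,j}=\#\{\sigma\in\mq_n:\des(\sigma)=i,\ \lap(\sigma)=j,\ \desp(\sigma)=0\}$.
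Moreover,
\begin{equation}\label{eq:S}
\gamma_{n+1,i,j}=i\gamma_{n,i,j-1}+j\gamma_{n,i-1,j}+2(2n+4-i-2j)\gamma_{n,i-1,j-1}.
\end{equation}
Equivalently, $\gamma_n(s,t)=\sum_{i,j}\gamma_{n,i,j}s^it^j$ satisfies $\gamma_1=st$ and
\[
\gamma_{n+1}=(4n+2)st\,\gamma_n+st(1-2s)\,\partial_s\gamma_n+st(1-4t)\,\partial_t\gamma_n.
\]
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:M}. All letters are double, so $\ubdes=\des$, $\expk=\lap$ and
$\bddes=0$; also $1\le\des\le n$ and $\lap\ge1$. Since $C_1=xyz$ and
$C_{n+1}=xyz\Delta C_n$, the polynomial $C_n$ is symmetric in $x,y,z$, and we may
exchange $x$ and $z$ in its expansion. Lemma~\ref{lem:rec} gives~\eqref{eq:S}. Multiply
it by $s^it^j$ and sum to get the last formula.
\end{proof}

For example, the second labeling gives $1122$, $1221$ and $2211$ the total weight
$x_2y_2z\,(x_1y_1+x_1z+y_1z)$. The first two words have $Y\subseteq X$, so
$\gamma_2(s,t)=st^2+s^2t$.

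\section{Legendre-Stirling permutations}\label{sec:L}

\subsection{Basic definitions and notation}

In this section the letters $k$ and $\bar k$ have the same value, so a gap between them
is a plateau. Following Egge~\cite{Egge}, let $\LS_n$ be the set of permutations of
$\{1,1,\bar1,\ldots,n,n,\bar n\}$ in which only entries of value greater than $k$ stand
between the two unbarred copies of $k$. Define $\LSD_n$ in the same way, with both
unbarred copies of $n$ left out. Put
\[
L_n=\sum_{\pi\in\LS_n}x^{\asc(\pi)}y^{\des(\pi)}z^{\plat(\pi)},\qquad
H_n=\sum_{\pi\in\LSD_n}x^{\asc(\pi)-1}y^{\des(\pi)-1}z^{\plat(\pi)}.
\]
The degrees are $3n+1$ and $3n-3$. For a letter $a$, let $a^*$ be the other letter of
the same value. Call $\pi$ {\it matched} if $a^*$ is the top of an ascent whenever $a$
is the top of a descent. For $\pi\in\LSD_n$ we exempt $a=\bar n$ from this condition.

\subsection{Main results}

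The positivity and the recurrences below form the second main result of~\cite{MMY}.
The interpretation is not given there.

\begin{theorem}\label{thm:L}
For $n\ge1$, the polynomials $L_n$ and $H_n$ are partial $\gamma$-positive, with
respective coefficients
\begin{align*}
\ell_n(i,j)&=\#\{\pi\in\LS_n:\ \pi\text{ is matched},\ \plat(\pi)=i,\ \des(\pi)=j\},\\
h_n(i,j)&=\#\{\pi\in\LSD_n:\ \pi\text{ is matched},\ \plat(\pi)=i,\ \des(\pi)=j+1\}.
\end{align*}
We have $H_1=1$, $L_1=2xyz^2$, and
\begin{align*}
\ell_n(i,j)&=2h_n(i-2,j-1)+ih_n(i,j-2)+(j-1)h_n(i-1,j-1)\\
&\qquad+2(3n+2-i-2j)h_n(i-1,j-2),\\
h_{n+1}(i,j)&=(i+1)\ell_n(i+1,j)+(j+1)\ell_n(i,j+1)+2(3n+1-i-2j)\ell_n(i,j).
\end{align*}
\end{theorem}

\begin{proof}
Label a plateau by $z$, an ascent with top $a$ by $x_a$, and a descent with top $a$ by
$y_{a^*}$. Of the two unbarred copies of $k$, only the first can be the top of an
ascent and only the second the top of a descent. So no $x_a$ or $y_a$ is repeated. Let
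$F_n$ be the total weight of $\LS_n$, with $F_0=z$.

Each member of $\LS_n$ arises exactly once by inserting $\bar n$ and the block $nn$
into a member of $\LS_{n-1}$. If they enter the same gap, as $nn\bar n$ or as
$\bar nnn$, its label is replaced by $x_ny_nz^2$ or by $x_{\bar n}y_{\bar n}z^2$.
Otherwise they enter an ordered pair of distinct gaps, whose labels are replaced by
$x_{\bar n}y_n$ and $x_nzy_{\bar n}$. Hence
\[
F_n=z^2(x_ny_n+x_{\bar n}y_{\bar n})\Delta F_{n-1}
+z\,x_ny_n\,x_{\bar n}y_{\bar n}\,\Delta^2F_{n-1},
\]
and $F_n$ is locally symmetric. In $\LSD_n$ leave the two gaps next to $\bar n$
unlabeled. The total weight is then $\Delta F_{n-1}$, which is also locally symmetric.
In both cases $Y\subseteq X$ says that $\pi$ is matched, so Lemma~\ref{lem:key} gives
the coefficients. Specializing, we get
\[
H_n=\Delta L_{n-1},\qquad L_n=2xyz^2H_n+(xy)^2z\,\Delta H_n,\qquad L_0=z,
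\]
and Lemma~\ref{lem:rec} gives the recurrences.
\end{proof}

Each value accounts for at most two plateaus, and $nn$ is always a plateau in $\LS_n$.
So the expansion of $L_n$ runs over $1\le i\le2n$ and $j\ge1$, and that of $H_n$ over
$0\le i\le2n-2$. (The lower limit $i=1$ printed for $H_n$ in the arXiv version
of~\cite{MMY} should be $i=0$, as $H_1=1$ shows.)

\section{Jacobi-Stirling permutations}\label{sec:J}

\subsection{Basic definitions and notation}

Now order the letters by $\bar1<1<\bar2<2<\cdots$, and let
$M_n=\{\bar1,1,1,\ldots,\bar n,n,n\}$. The {\it Jacobi-Stirling permutations} of
Gessel, Lin and Zeng~\cite{GLZ} form the set $\JSP_n=\mq_{M_n}$. Let
$\JSPD_n=\mq_{M_n\setminus\{n,n\}}$. Write $S_n=C_{M_n}$ and
$T_n=C_{M_n\setminus\{n,n\}}$; these have degrees $3n+1$ and $3n-1$. The single letters
are exactly the barred ones.

\subsection{Main results}

The next statement contains the third main result of~\cite{MMY} and its interpretation.

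\begin{theorem}\label{thm:J}
For $n\ge1$, the polynomials $S_n$ and $T_n$ are partial $\gamma$-positive. Their
coefficients $s_n(i,j)$ and $t_n(i,j)$ count the members of $\JSP_n$ and of $\JSPD_n$,
respectively, with $\ubdes=i$, $\expk=j$ and $\bddes=\desp=0$. Starting from $S_0=z$,
they are determined by
\begin{align}
t_{n+1}(i,j)&=(i+1)s_n(i+1,j-1)+js_n(i,j)+2(3n+3-i-2j)s_n(i,j-1),\label{eq:t}\\
s_n(i,j)&=it_n(i,j-1)+jt_n(i-1,j)+2(3n+2-i-2j)t_n(i-1,j-1).\label{eq:s}
\end{align}
With $q=3n+5-i-2j$, we have
\begin{align*}
s_{n+1}(i,j)&=i(i+1)s_n(i+1,j-2)+i(2j-1)s_n(i,j-1)+4iq\,s_n(i,j-2)\\
&\quad+j^2s_n(i-1,j)+(4jq-2j-2q)s_n(i-1,j-1)+4q(q+1)s_n(i-1,j-2).
\end{align*}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:M} gives the coefficients, and also $T_{n+1}=xy\Delta S_n$ and
$S_n=xyz\Delta T_n$. Lemma~\ref{lem:rec} turns these into~\eqref{eq:t}
and~\eqref{eq:s}. For the last formula, substitute~\eqref{eq:t} into
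\[
s_{n+1}(i,j)=it_{n+1}(i,j-1)+jt_{n+1}(i-1,j)+2q\,t_{n+1}(i-1,j-1).\qedhere
\]
\end{proof}

The interpretation shows that the expansions run over $j\ge1$, with $1\le i\le n$ for
$S_n$ and $0\le i\le n-1$ for $T_n$. Lemma~\ref{lem:M} applies equally when some barred
letters are deleted from $M_n$. Summing over all ways to delete a given number of them
proves the conjecture on Jacobi-Stirling permutations in~\cite{MMY}, which was first
settled in~\cite{LMZ}.

\section{Derangement polynomials of type $B$}\label{sec:B}

\subsection{Basic definitions and notation}

A signed permutation $\pi$ of $[n]$ permutes its own letters $\pi(1),\ldots,\pi(n)$ by
the {\it arcs} $c\to\pi(|c|)$. Let $\wexc$, $\aexc$ and $\single$ count the arcs
$c\to c'$ with $c<c'$, with $c>c'$, and with $c=c'<0$, respectively. Let
$\mathcal D_n^B$ be the set of {\it derangements of type $B$}, the signed permutations
with no loop at a positive letter (see~\cite{Chow}), and put
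\[
E_n(x,y,z)=\sum_{\pi\in\mathcal D_n^B}x^{\wexc(\pi)}y^{\aexc(\pi)}z^{\single(\pi)}.
\]
This polynomial has degree $n$. Given arcs $b\to c\to c'$, the letter $c$ is a
{\it cycle peak} if $b<c>c'$ and a {\it cycle double ascent} if $b<c<c'$. These are
counted by $\cpk$ and $\cda$.

\subsection{Main results}

We come to the fourth main result of~\cite{MMY} and its interpretation.

\begin{theorem}\label{thm:B}
For $n\ge0$, the polynomial $E_n$ is partial $\gamma$-positive, with coefficients
\[
g_n(i,j)=\#\{\pi\in\mathcal D_n^B:\ \single(\pi)=i,\ \cpk(\pi)=j,\ \cda(\pi)=0\}.
\]
We have $E_0=1$, $E_1=z$, and
\begin{align*}
g_{n+1}(i,j)&=g_n(i-1,j)+4(i+1)g_n(i+1,j-1)+2jg_n(i,j)\\
&\qquad+4(n+2-i-2j)g_n(i,j-1).
\end{align*}
\end{theorem}

\begin{proof}
First take $\pi\in\ms_n$, with arcs in the role of gaps. Label an arc $k\to l$ by $x_k$
if $k>l$, by $y_l$ if $k<l$, and by $z$ if $k=l$. The letter $n$ either forms a new
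loop or subdivides an arc, replacing its label by $x_ny_n$. So the total weight
satisfies
\[
F_n=(z+x_ny_n\Delta)F_{n-1},\qquad F_0=1,
\]
and it is locally symmetric. The cycle peaks form $X\cap Y$, and the cycle double
ascents form $Y\setminus X$. By Lemma~\ref{lem:key}, the coefficient $p_n(i,j)$ of the
specialization $P_n$ counts the permutations with $i$ loops, $j$ cycle peaks and no
cycle double ascent. By Lemma~\ref{lem:rec},
\begin{equation}\label{eq:p}
\begin{split}
p_{n+1}(i,j)&=p_n(i-1,j)+(i+1)p_n(i+1,j-1)+jp_n(i,j)\\
&\qquad+2(n+2-i-2j)p_n(i,j-1).
\end{split}
\end{equation}

A member of $\mathcal D_n^B$ whose loops are at $-k$, for $k$ in a given $i$-set $I$,
consists of a sign for each element of $[n]\setminus I$ and a loopless permutation of
these signed letters. Rename them, in increasing order, by the elements of
$[n]\setminus I$. This is a $2^{n-i}$-to-one map onto the permutations in $\ms_n$ with
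fixed set $I$, and it preserves the direction (up or down) of every arc. As $P_n$ is
symmetric in $x$ and $y$, we get $E_n(x,y,z)=P_n(2x,2y,z)$. Thus
$g_n(i,j)=2^{n-i}p_n(i,j)$, and this number has the stated meaning. Multiply
\eqref{eq:p} by $2^{n+1-i}$ to obtain the recurrence.
\end{proof}

The expansion of $P_n$ obtained on the way is known; see Shin and Zeng~\cite{SZ}.

\section{Concluding remarks}

Each of the four proofs consists of a labeling and one insertion formula, in which the
new variables enter only through products $x_ky_k$. The restriction to single and
double letters in Lemma~\ref{lem:M} was made only to shorten the list of statistics.
For higher multiplicities one gives the label $z$ to the additional plateaus, and the
second labeling then yields the interpretation of Lin, Ma and Zhang~\cite{LMZ}. We have
not revisited the classical expansions of the type $B$ Eulerian and Narayana
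polynomials, which are reproved in~\cite{MMY} as illustrations.

\end{document}
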